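# Real potentials invisible from two opposite directions at all energies in dimensions $2\le n\le 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $2\le n\le 4$ we construct a nonzero real potential $V=O(\langle x\rangle^{-\frac{n+1}{2}})$, lying in every $L^p({\bf R}^n)$ with $p>1$, whose scattering amplitude vanishes at all energies for two opposite incident directions. Thus fixed angle data do not determine a short-range potential. The decay is optimal: such a potential is never integrable and never $o(|x|^{-\frac{n+1}{2}})$.

## 1. Introduction and statement of results

On the line, the potential $-2\,{\rm sech}^2z$ reflects no wave at any energy, because
$$\left(-\partial_z^2-2\,{\rm sech}^2z-k^2\right)\left(e^{ikz}(k+i\tanh z)\right)=0. \tag{1.1}$$
It is the simplest of the potentials of Kay and Moses [15], and it shows that the reflection coefficient does not determine the potential. In dimensions $n\ge2$, on the other hand, a short-range potential is determined by its full scattering matrix.

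The counterpart of the reflection coefficient for $n\ge 2$ is the amplitude for a single incident direction. Put $L^2_s=\langle x\rangle^{-s}L^2({\bf R}^n)$, and let ${\cal V}$ be the set of real functions satisfying
$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad V\in L^2_s, \tag{1.2}$$
for some $\delta>1$ and $s>1/2$. We may and will take $s<\min\{\delta/2,3/4\}$. For $G=-\Delta+V$ and $k>0$, the resolvent $R(k)=(G-k^2-i0)^{-1}$ is bounded from $L^2_s$ to $L^2_{-s}$ (see [1] and Chapter XIV of [12]). The wave with incident direction $\omega$ and its scattering amplitude are
$$u=e^{ik\omega\cdot x}-R(k)\left(Ve^{ik\omega\cdot x}\right),\qquad A_V(k,\theta,\omega)=\widehat{Vu}(k\theta),\quad \theta\in{\bf S}^{n-1}, \tag{1.3}$$
where $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Since $Vu\in L^2_s$, the trace theorem gives $A_V(k,\cdot,\omega)\in L^2({\bf S}^{n-1})$.

The fixed angle inverse problem asks whether $V$ is determined by $A_V(k,\theta,\omega)$, known for one $\omega$ and for all $k,\theta$. For compactly supported real potentials the known results are positive. Bayliss, Li and Morawetz [4] showed that the data vanish only if $V=0$. Stefanov [20] proved uniqueness for small and for generic potentials (see also [3]). Rakesh and Salo [17], [18] proved that two opposite incident directions determine every smooth potential, and that one direction suffices under symmetry or control assumptions. The preprint [19] announces uniqueness from one direction, and [14] treats the recovery of the support.

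Without compact support, we know of no answer to the global question for real potentials, even when one of the two potentials is zero. The transparent potentials of Grinevich and Novikov [11] are transparent at one energy. The broadband reflectionless media of [13] have complex coefficients. We show that the answer is negative, and we find the exact rate of decay at which the zero potential ceases to be identifiable. Write
$$x=(y,z)\in{\bf R}^{n-1}\times{\bf R},\qquad e=(0,1),\qquad \rho(x)=1+|z|+|y|^2 .$$

**Theorem 1.1.** *Let $2\le n\le4$. There is a smooth potential $V\in{\cal V}$, $V\not\equiv0$, even in $z$ and radial in $y$, such that*
$$|V(x)|\le C\rho(x)^{-\frac{n+1}{2}} \tag{1.4}$$
*and*
$$A_V(k,\cdot,e)=A_V(k,\cdot,-e)=0\qquad\text{for all }k>0. \tag{1.5}$$

**Theorem 1.2.** *Let $n\ge2$, and let $V\in{\cal V}$ satisfy*
$$\int_{\rho(x)<L}z^2|V(x)|\,dx=o(L^2),\qquad L\to\infty. \tag{1.6}$$
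*If $A_V(k,\cdot,e)=0$ for all large $k$, then $V=0$.*

**Remark.** The bound (1.4) implies that $V=O(\langle x\rangle^{-\frac{n+1}{2}})$ and that $V\in L^p$ for every $p>1$. Condition (1.6) holds if $V\in L^1$, by dominated convergence. For $n\le 4$ it also holds if $V=o(|x|^{-\frac{n+1}{2}})$, because
$$\int_{\rho<L}z^2|x|^{-\frac{n+1}{2}}dx\le CL^{\frac{n-1}{2}}\int_0^Lz^{\frac{3-n}{2}}dz\le CL^2.$$
So, for $2\le n\le4$, the zero potential is determined among the potentials in ${\cal V}$ which are $O(\langle x\rangle^{-\delta})$ if and only if $\delta>\frac{n+1}{2}$. All the potentials $\kappa^2V(\kappa(x-x_0))$, $\kappa>0$, also satisfy (1.5). In particular, the theorem of Rakesh and Salo does not extend to ${\cal V}$. We make no claim about pairs of nonzero compactly supported potentials, or about existence when $n\ge5$.

One step of the construction resembles an argument of Cardoso and Vodev [6]. They gain powers of the frequency in the terms of the Born series by integrating by parts in the space variables. Each step costs derivatives of the potential and a factor which is singular where the scattering is collinear. When the source is at infinity in the direction $-e$, a similar step can be taken exactly, and for the whole series at once:
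$$2ik\,R(k)\left(e^{ikz}\partial_zf\right)=R(k)\left(e^{ikz}Gf\right)-e^{ikz}f. \tag{1.7}$$
The singular factor corresponds to the primitive in $z$. In [6] the integrations by parts are repeated until enough powers have been gained. Here we choose the potential so that two of them lead back to the initial expression. The scattered wave is then $e^{ikz}$ times a rational function of $k$, as in [15], and it does not radiate.

This requirement is a nonlinear elliptic equation (Section 2). We solve it in large balls by the blow-up and degree method of [7] and [9] (Section 3). The restriction $n\le4$ enters only there. The main difficulty is to prevent these solutions from spreading into one-dimensional ones such as (1.1), and we overcome it with a Riccati inequality on the axis of symmetry (Lemma 3.2 and Section 4). Theorem 1.2 is proved in Section 5. It uses the first two steps of (1.7) and an energy identity in the spirit of [4]. Standard facts on elliptic equations, all found in [10], are used without further reference.

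## 2. Reduction to a nonlinear elliptic equation

We first recall two facts from [2] and Chapter XIV of [12]. Let $B^*$ be the space with norm
$$\|v\|_{B^*}^2=\sup_{R\ge1}R^{-1}\int_{|x|<R}|v|^2dx,$$
and let $B_0^*$ be the closed subspace on which these means tend to zero as $R\to\infty$. For $k>0$ put $R_0(\pm k)=(-\Delta-k^2\mp i0)^{-1}$. If $s>1/2$ and $f\in L^2_s$, then
$$\|R_0(\pm k)f\|_{B^*}\le C_sk^{-1}\|f\|_{L^2_s}, \tag{2.1}$$
$$\widehat f=0\ \text{ on }\{|\xi|=k\}\iff R_0(k)f=R_0(-k)f\iff R_0(k)f\in B_0^*. \tag{2.2}$$
The resolvent identity shows that the function (1.3) satisfies $u-e^{ik\omega\cdot x}=-R_0(k)(Vu)$.

Put $Q=\frac{n+1}{2}$ and consider the equation
$$-\Delta\varphi+\varphi=2\varphi\,\partial_z(\varphi\sinh z). \tag{2.3}$$
To a solution on any open set we associate
$$F=\varphi\sinh z,\qquad K=\varphi\cosh z,\qquad V=-2\partial_zF,\qquad G=-\Delta+V.$$
Then (2.3) says that $G\varphi=-\varphi$, and the Leibniz rule gives
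$$GF=-2\partial_zK,\qquad GK=V,\qquad G(1-K)=0. \tag{2.4}$$
Theorem 1.1 is a consequence of the next statement.

**Theorem 2.1.** *Let $2\le n\le4$. Equation (2.3) has a smooth positive solution on ${\bf R}^n$, even in $z$ and radial in $y$, such that $f=e^z\varphi$ satisfies*
$$|f|+|\nabla f|\le C\rho^{1-Q},\qquad |\partial_zf|\le C\rho^{-Q}. \tag{2.5}$$

*Proof of Theorem 1.1.* The functions $F$ and $K$ are the odd and even parts of $f$ in $z$, so they satisfy (2.5) too. This gives (1.4). The set $\{\rho\le R\}$ has measure $O(R^Q)$, and $\langle x\rangle\le C\rho$. Hence $\rho^{-Q}\in L^2_s$ for $s<3/4$, and $V\in{\cal V}$. If $V$ were zero, then $\varphi$ would be a positive solution of $\Delta\varphi=\varphi$ tending to zero at infinity, which the maximum principle forbids.

We next justify (1.7) with $f$ replaced by $g=F$ or $g=K$. By (2.4) and (2.5),
$$(G-k^2)(e^{ikz}g)=e^{ikz}(Gg-2ik\partial_zg),$$
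and both terms on the right are in $L^2_s$. Moreover,
$$\int_{|x|<R}\left(|g|^2+|\nabla g|^2\right)dx\le C\int_{-R}^R(1+|z|)^{-\frac{n-1}{2}}dz\le CR^{1/2},\qquad R\ge1. \tag{2.6}$$
Fix a radial nonincreasing function $\chi\in C_0^\infty(\{|x|<2\})$ which equals $1$ for $|x|\le1$, and put $\chi_R(x)=\chi(x/R)$. The operator $R(k)(G-k^2)$ is the identity on $C_0^\infty$. By (2.6),
$$\left\|[\Delta,\chi_R](e^{ikz}g)\right\|_{L^2_s}\le CR^{s-3/4}\to0 .$$
Hence $R(k)(G-k^2)(e^{ikz}g)=e^{ikz}g$, which is (1.7).

Let $W=R(k)(e^{ikz}V)$. Apply (1.7) first to $F$ and then to $K$. In view of (2.4) we obtain
$$ikW=2R(k)\left(e^{ikz}\partial_zK\right)+e^{ikz}F,\qquad -k^2W=W-e^{ikz}K+ike^{ikz}F.$$
The wave with incident direction $e$ is therefore
$$u=e^{ikz}\left(1-\frac{\cosh z-ik\sinh z}{1+k^2}\,\varphi\right). \tag{2.7}$$
By (2.6), $u-e^{ikz}\in B_0^*$, so (2.2) gives $A_V(k,\cdot,e)=0$. Since $V$ is even in $z$, the same holds for $-e$. $\Box$

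The function in Theorem 2.1 will be a limit of solutions in the balls $B_L=\{|x|<L\}$. These are provided by

**Theorem 2.2.** *Let $2\le n\le4$. For each $L\ge2$, equation (2.3) has a solution $\varphi_L\in C^\infty(\overline{B_L})$ which is positive in $B_L$, zero on $\partial B_L$, even in $z$ and radial in $y$. It satisfies $\partial_{y_1}\varphi_L<0$ in $B_L\cap\{y_1>0\}$, and*
$$\varphi_L(0)\ge1,\qquad \varphi_L(y,z)\le\min\left\{C,\ \frac{z}{z\cosh z-\sinh z}\right\}, \tag{2.8}$$
*with $C$ independent of $L$.*

We prove Theorem 2.2 in Section 3 and deduce Theorem 2.1 from it in Section 4.

## 3. Proof of Theorem 2.2

For $t\ge0$ consider the problem
$$-\Delta\varphi+\varphi=2\varphi\,\partial_z(\varphi\sinh z)+t\ \text{ in }B_L,\qquad \varphi=0\ \text{ on }\partial B_L. \tag{3.1}$$
We look for solutions in the space $X$ of real $C^1(\overline{B_L})$ functions which are even in $z$ and vanish on the boundary. Such solutions are smooth up to the boundary. The equation can be written as
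$$-\Delta\varphi-2F\partial_z\varphi+\varphi=2\varphi^2\cosh z+t\ge0,$$
so every nonzero solution is positive in $B_L$.

The equation is also invariant under reflection in any hyperplane parallel to $e$. The difference between $\varphi$ and its reflection therefore solves a linear elliptic equation with bounded coefficients. The moving plane method of [8], in the form given in [5], then shows that a positive solution is radial in $y$ and satisfies $\partial_{y_1}\varphi<0$ for $y_1>0$.

The theorem will follow from

**Proposition 3.1.** *There is a $t_0>0$ such that (3.1) has no solution for $t\ge t_0$. For fixed $L$, the solutions with $0\le t\le t_0$ form a bounded subset of $X$. The nonzero solutions with $t=0$ satisfy (2.8).*

Indeed, the solutions of (3.1) are the fixed points of the compact maps
$$T_t\varphi=(1-\Delta_D)^{-1}\left(2\varphi\,\partial_z(\varphi\sinh z)+t\right)$$
of $X$, where $\Delta_D$ is the Dirichlet Laplacian. By the proposition and homotopy invariance, the Leray–Schauder degree of $I-T_0$ on a large ball is $0$. Since $\|T_0\varphi\|_X\le C_L\|\varphi\|_X^2$, its degree on a small ball is $1$. Hence $T_0$ has a nonzero fixed point, and this is $\varphi_L$.

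The proof of the proposition rests on two lemmas.

**Lemma 3.2.** *Let $\varphi$ be a positive solution of (3.1) with $0\le t\le t_0$. Then $\varphi\le Mz^{-2}$, where $M$ depends only on $L$ and $t_0$. If $t=0$, then*
$$\varphi(0)\ge1,\qquad\varphi\le\frac{z}{z\cosh z-\sinh z}\le\frac3{z^2}.$$

*Proof.* Multiplying (3.1) by $\sinh z$ gives, for $z>0$,
$$-\Delta F+\partial_z\left(2F\coth z-F^2\right)=t\sinh z. \tag{3.2}$$
For $0<z\le L$ put
$$\mu(z)=F(0,z)=\max_yF(y,z),\qquad J=-\mu'+2\mu\coth z-\mu^2 .$$
Since $\Delta_yF(0,z)\le0$, we have
$$J'\le t\sinh z,\qquad J(0+)=\varphi(0),\qquad J(L)=-\mu'(L)\ge0 .$$
Thus $J\ge-t_0\cosh L$, that is,
$$\mu'\le2\mu\coth z-\mu^2+t_0\cosh L.$$
For large $M$, the function $M/z$ satisfies the opposite strict inequality on $(0,L]$, and it exceeds $\mu$ near $0$. Hence $\mu\le M/z$, which proves the first assertion.

Now let $t=0$, so that $J$ is nonincreasing. Since $G\varphi=-\varphi$ and $G(1-K)=0$, Green's formula gives
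$$\int_{B_L}(1-K)\varphi\,dx=\int_{\partial B_L}\partial_\nu\varphi\,dS\le0,$$
where $\nu$ is the outer normal. The integrand on the left is positive near the boundary, so $K>1$ somewhere. Consequently $\mu(z)>\tanh z$ for some $z\in(0,L)$.

Let $z_1<L$ be the largest zero of $\mu-\tanh z$. Direct substitution shows that both
$$\tanh z\qquad\text{and}\qquad\mu_*(z)=\frac{z\sinh z}{z\cosh z-\sinh z}>\tanh z$$
solve the Riccati equation
$$w'=2w\coth z-w^2-1. \tag{3.3}$$
At $z_1$ we have $\mu=\tanh z$ and $\mu'\le(\tanh z)'$, so $J(z_1)\ge1$. Therefore $J\ge1$ on $(0,z_1]$, and in particular $\varphi(0)\ge1$. On this interval $\mu$ is a subsolution of (3.3) which lies below $\mu_*$ near $0$, so $\mu\le\mu_*$. On $[z_1,L]$ we have $\mu\le\tanh z\le\mu_*$. Finally, $z\cosh z-\sinh z\ge z^3/3$ for $z>0$. $\Box$

**Lemma 3.3.** *Let $2\le n\le 4$. The positive solutions of (3.1) with $L\ge2$, $0\le t\le t_0$ and $\varphi\le Mz^{-2}$ are bounded by a constant depending only on $M$ and $t_0$.*

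*Proof.* Suppose that $\varphi_j$ are such solutions and that $\max\varphi_j=\epsilon_j^{-2}\to\infty$. The maximum is attained at a point $(0,z_j)$ with $|z_j|\le M^{1/2}\epsilon_j$. The functions $\psi_j(x)=\epsilon_j^2\varphi_j(\epsilon_jx)$ lie between $0$ and $1$, and each takes the value $1$ in a fixed compact set. On balls exhausting ${\bf R}^n$ they solve
$$-\Delta\psi_j+\epsilon_j^2\psi_j=2\psi_j^2\cosh(\epsilon_jz)+2\epsilon_j^{-1}\sinh(\epsilon_jz)\,\psi_j\partial_z\psi_j+\epsilon_j^4t_j .$$
By the interior estimates, a subsequence converges in $C^1_{loc}$ to a nonzero solution $\psi\ge0$ of
$$-\Delta\psi=\psi^2+\partial_z(z\psi^2).$$

Test this equation with $\zeta=\chi_R^4$. We have $z\partial_z\zeta\le0$ and $|\Delta\zeta|\le CR^{-2}\zeta^{1/2}$, so
$$\int\psi^2\zeta\le-\int\psi\Delta\zeta\le CR^{\frac{n-4}{2}}\left(\int_{|x|\ge R}\psi^2\zeta\right)^{1/2}.$$
As $n\le4$, this first shows that $\psi\in L^2$. Letting $R\to\infty$ then gives $\psi=0$, a contradiction. $\Box$

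*Proof of Proposition 3.1.* The nonlinear term in (3.1) equals $\varphi^2\cosh z+\partial_z(\varphi^2\sinh z)$. Thus, for $\zeta\in C_0^\infty(B_L)$,
$$\int\varphi\,(1-\Delta)\zeta=\int\varphi^2\left(\zeta\cosh z-\partial_z\zeta\,\sinh z\right)+t\int\zeta. \tag{3.4}$$
Taking $\zeta=\chi^4$ we find
$$t\int\zeta\le\int_{B_2}\left(C\varphi\zeta^{1/2}-\varphi^2\zeta\right)\le C',$$
which gives $t_0$. For fixed $L$, Lemmas 3.2 and 3.3 bound the solutions in $L^\infty$, and the $W^{2,p}$ estimates then bound them in $X$. For $t=0$ we may take $M=3$ for every $L$, and (2.8) follows. $\Box$

## 4. Study of the limit $L\to\infty$

This section contains the proof of Theorem 2.1. By (2.8), some sequence of the functions $\varphi_L$, with $L\to\infty$, converges in $C^\infty_{loc}$ to a solution $\varphi\ge0$ of (2.3) on ${\bf R}^n$. The limit is even in $z$, radial and nonincreasing in $|y|$, and satisfies (2.8). In particular, $F$ and $K$ are bounded, and
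$$\limsup_{|z|\to\infty}\ \sup_yK(y,z)\le1. \tag{4.1}$$
The equation reads $-\Delta\varphi-2F\partial_z\varphi+(1-2K)\varphi=0$, and $\varphi(0)\ge1$. Harnack's inequality and the interior estimates give
$$0<\varphi(x)\le C\int_{|x'-x|<1}\varphi(x')dx',\qquad|\partial^\alpha\varphi|\le C\varphi,\quad|\alpha|\le2. \tag{4.2}$$

**Proposition 4.1.** *We have $\varphi(x)\to0$ as $|x|\to\infty$.*

*Proof.* Let $\varphi_\infty(z)=\lim_{|y|\to\infty}\varphi(y,z)$. In view of (2.8) and (4.2), it suffices to show that $\varphi_\infty=0$. This function is even, solves (2.3), and obeys the upper bound in (2.8). Put $c=\varphi_\infty(0)$. If $c=0$, then $\varphi_\infty=0$ by uniqueness for ordinary differential equations. So suppose that $c>0$.

By (3.2), the function $\mu=\varphi_\infty\sinh z$ satisfies $-\mu'+2\mu\coth z-\mu^2=c$ for $z>0$. Hence $p=\mu-\tanh z$ satisfies
$$p'=2(\coth z-\tanh z)p-p^2+1-c,\qquad-1\le p\le\mu_*-\tanh z. \tag{4.3}$$
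The upper bound in (4.3) tends to $0$ as $z\to\infty$. We distinguish three cases.

Case 1. $c>1$. Then $p'\le(1-c)/2$ for large $z$, which contradicts $p\ge-1$.

Case 2. $0<c<1$. If $p(z_0)\ge0$ for some $z_0>0$, then $p>0$ for $z>z_0$. Thus $p\to0$ while $p'\to1-c>0$, which is impossible. Hence $p<0$, that is, $\varphi_\infty\cosh z<1$. By (2.3),
$$\left(\varphi_\infty'+\varphi_\infty^2\sinh z\right)'=\varphi_\infty(1-\varphi_\infty\cosh z)\ge0,$$
with strict inequality at $z=0$. The function in parentheses vanishes at $0$, so it is bounded below by a positive constant for $z\ge1$. This is incompatible with $0\le\varphi_\infty\le Ce^{-z}$.

Case 3. $c=1$. By uniqueness, $\varphi_\infty={\rm sech}\,z$. A diagonal argument gives points $x_j=(a_j,0,\dots,0)$ with $a_j\to+\infty$, and radii $L_j$ with $L_j-a_j\to\infty$, such that
$$\varphi_{L_j}(x_j+\cdot)\to{\rm sech}\,z\quad\text{in }C^1_{loc}({\bf R}^n).$$
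Let $K_j$ and $V_j$ be the functions associated with these translates. Then $K_j\to1$ and $V_j\to-2\,{\rm sech}^2z$ locally uniformly. By Theorem 2.2, the function $w_j=-\partial_{y_1}K_j$ is positive on any given compact set when $j$ is large.

We differentiate the last equation of (2.4) in $y_1$, using $V_j=-2\partial_z(K_j\tanh z)$. This gives
$$-\Delta w_j+V_jw_j+2(1-K_j)\,\partial_z(w_j\tanh z)=0.$$
By Harnack's inequality, a subsequence of $w_j/w_j(0)$ converges to a positive solution $w$ of $(-\Delta-2\,{\rm sech}^2z)w=0$ on ${\bf R}^n$. For real $\zeta\in C_0^\infty({\bf R}^n)$ it follows that
$$\int\left(|\nabla\zeta|^2-2\zeta^2{\rm sech}^2z\right)=\int w^2|\nabla(\zeta/w)|^2\ge0 .$$
But $-\partial_z^2-2\,{\rm sech}^2z$ has the eigenvalue $-1$, with eigenfunction ${\rm sech}\,z$. So $-1$ belongs to the spectrum of $-\Delta-2\,{\rm sech}^2z$, a contradiction. $\Box$

**Lemma 4.2.** *There is an $\epsilon>0$ such that $\varphi\le Ce^{-\epsilon|x|}$. Moreover, $\sup_yF(y,z)\to0$ as $z\to+\infty$.*

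*Proof.* Let $\epsilon=1/(16n)$, and for $N\ge1$ put
$$\eta_N(y)=\left(e^{-\epsilon\langle y\rangle}+N^{-1}e^{\epsilon\langle y\rangle}\right)^{-1},\qquad\zeta=\eta_N(y)\cosh(z/2).$$
Then $|\Delta\eta_N|\le\eta_N/16$. Since $\varphi\le Ce^{-|z|}$, a cutoff argument extends (3.4), with $t=0$, to this $\zeta$. Using $\sinh z\tanh(z/2)=\cosh z-1$, we get
$$\frac{11}{16}\int\varphi\zeta\le\int\frac{K+\varphi}{2}\,\varphi\zeta .$$
By (4.1) and Proposition 4.1, $(K+\varphi)/2\le5/8$ outside a fixed ball. Hence $\int\varphi\zeta\le C$ uniformly in $N$, and so
$$\int\varphi\,e^{\epsilon|y|}\cosh(z/2)\,dx<\infty. \tag{4.4}$$
The first assertion now follows from (4.2).

Next, let $m(z)=\int F(y,z)dy$. We integrate (3.2) in $y$, which is legitimate by (4.2) and the decay just proved. We find that $-m'+2m\coth z-\int F^2dy$ is a constant, say $c_1$. By (4.1), $F\le3/2$ for large $z$, and there
$$m'\ge m/2-c_1.$$
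If $m$ exceeded $2c_1$ at one such point, it would grow at least like $e^{z/2}$. But (4.4) gives $\int_0^\infty m\,e^{-z/2}dz<\infty$. Hence $m$ is bounded.

Choose $z_j\to+\infty$ such that $F(0,z_j)\to\ell:=\limsup_{z\to\infty}F(0,z)$. A subsequence of the translates $F(y,z+z_j)$ converges to a solution of
$$-\Delta\widetilde F+2(1-\widetilde F)\partial_z\widetilde F=0\quad\text{on }{\bf R}^n$$
which attains its maximum $\ell$ at the origin. By the strong maximum principle, $\widetilde F\equiv\ell$. By Fatou's lemma, $\int\widetilde F(y,0)dy<\infty$. Thus $\ell=0$. $\Box$

From now on we write $r=|x|$ and $\sigma=r-z\ge0$. Since $|y|^2=\sigma(r+z)$, we have
$$\rho\le2r(1+\sigma),\qquad r\ge1. \tag{4.5}$$

**Lemma 4.3.** *There is an $\alpha>0$ such that $f=e^z\varphi$ satisfies $f\le C\rho^{-\alpha}$.*

*Proof.* By (3.2), ${\cal L}F=0$ for $z>0$, where
$${\cal L}=-\Delta+b\,\partial_z-2\sinh^{-2}z,\qquad b=2\coth z-2F.$$
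By Lemma 4.2, $1\le b\le3$ for $z\ge z_0$, if $z_0\ge 4$ is large enough. Put $\beta=\epsilon/2$, $\alpha=\beta/6$ and $\Psi=r^{-\alpha}e^{-\beta\sigma}$. We have
$$|\nabla\sigma|^2=\frac{2\sigma}{r},\qquad\Delta\sigma=\frac{n-1}{r},\qquad\nabla r\cdot\nabla\sigma=-\partial_z\sigma=\frac\sigma r .$$
Hence, for $z\ge z_0$,
$$\frac{(-\Delta+b\partial_z)\Psi}{\Psi}=\frac{\beta(n-1)+\beta(b-2\beta)\sigma}{r}-\frac{\alpha bz}{r^2}+\frac{\alpha(n-2-\alpha-2\beta\sigma)}{r^2}\ge\frac{\beta(1+\sigma)}{4r}\ge\frac{\beta}{4z}.$$
After increasing $z_0$, we therefore have ${\cal L}\Psi>0$ and ${\cal L}(2-e^{-z})>0$ for $z\ge z_0$.

By Lemma 4.2 there is a $C_0$ such that $F\le C_0\Psi$ on $\{z=z_0\}$. The function $(F-C_0\Psi)/(2-e^{-z})$ tends to zero at infinity in $\{z\ge z_0\}$. Suppose that it had a positive maximum $\gamma$. Then $F-C_0\Psi-\gamma(2-e^{-z})$ would have an interior maximum equal to zero, while its image under ${\cal L}$ is negative. This is impossible.

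Hence $F\le C_0\Psi\le C\rho^{-\alpha}$ for $z\ge z_0$, by (4.5), and $f\le 3F$ there. For $z\le z_0$ we have $f\le Ce^{-\epsilon|x|}$. $\Box$

To reach the exact rate we use the fundamental solution $E=e^z\Gamma$ of $-\Delta+2\partial_z$, where $\Gamma$ is the convolution kernel of $(1-\Delta)^{-1}$. The following bounds are proved in the appendix.

**Lemma 4.4.** *If $0<q<p$ and $q\le Q$, then $|\partial_zE|*\rho^{-p}\le C\rho^{-q}$. Also, $E*e^{-\epsilon|x|}\le C\rho^{1-Q}$.*

Multiplying (2.3) by $e^z$ and using $2F=f-e^{-z}\varphi$, we obtain
$$(-\Delta+2\partial_z)f=g+\tfrac12\partial_z(f^2),\qquad g=\varphi^2-\varphi\,\partial_z\varphi=O(e^{-\epsilon|x|}).$$
It follows that
$$f=E*g+\tfrac12\,\partial_zE*f^2. \tag{4.6}$$
Indeed, the difference of the two sides solves the homogeneous equation. It tends to zero at infinity by Lemmas 4.3 and 4.4, so it vanishes by the maximum principle.

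Suppose that $f\le C\rho^{-a}$ with $a>0$. Then (4.6) and Lemma 4.4 give the same bound with exponent $\min\{3a/2,Q-1\}$. After finitely many steps we have $f\le C\rho^{1-Q}$, and by (4.2) the same bound holds for $|\nabla f|$.

Differentiating (4.6) gives
$$\partial_zf=\partial_zE*(g+f\partial_zf).$$
Since $Q-1\ge1/2$, a bound $|\partial_zf|\le C\rho^{-a}$ implies the same bound with exponent $\min\{a+1/4,Q\}$. After finitely many steps we obtain (2.5). This proves Theorem 2.1, and with it Theorem 1.1. $\Box$

## 5. Study of the forward direction

We turn to Theorem 1.2. Let $n\ge2$ and $V\in{\cal V}$, and suppose that $A_V(k,\cdot,e)=0$ for all large $k$. Write the wave (1.3) with $\omega=e$ as $u=e^{ikz}(1+h(k))$. We first show that its expansion in powers of $1/k$ converges.

**Proposition 5.1.** *For large $k$ we have $h(k)=\sum_{j\ge1}(ik)^{-j}h_j$, with convergence in $B^*$. The first two coefficients belong to $B_0^*\cap H^2_{loc}$ and satisfy*
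$$2\partial_zh_1=V,\qquad2\partial_zh_2=Gh_1. \tag{5.1}$$

*Proof.* The convolution kernel $\Gamma_k$ of $R_0(k)$ extends holomorphically to ${\rm Im}\,k>0$. The usual bounds for Hankel functions give
$$\left|e^{-ik|x|}\Gamma_k(x)\right|\le C\left(|x|^{2-n}+|k|^{\frac{n-3}{2}}|x|^{-\frac{n-1}{2}}\right),\qquad{\rm Im}\,k\ge0. \tag{5.2}$$
For $\pm{\rm Im}\,k\ge0$, let $E_k^\pm$ be convolution with $e^{-ikz}\Gamma_{\pm k}(x)$. Since $|z|\le|x|$, this kernel is bounded by the right-hand side of (5.2).

For $g_1,g_2\in C_0^\infty$, the function $k\int g_2E_k^\pm g_1$ is holomorphic in the corresponding half-plane, continuous up to the real axis, and of polynomial growth. On the real axis $E_k^\pm=e^{-ikz}R_0(\pm k)e^{ikz}$. So (2.1) and the Phragmén–Lindelöf principle give
$$\|E_k^\pm\|_{L^2_s\to B^*}\le C|k|^{-1},\qquad\pm{\rm Im}\,k\ge0. \tag{5.3}$$
As operators from $L^2_s$ to $L^2_{-s}$, the $E_k^\pm$ are norm continuous for $k\ne0$ and holomorphic off the real axis. For their truncations to bounded sets this follows from (5.2). The remainders are small by (5.3) with a smaller $s$.

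Multiplication by $V$ maps $L^2_{-s}$ to $L^2_s$, and $V\in L^2_s$. Hence, for some $k_0$, the series
$$h^\pm(k)=\sum_{j\ge1}(-E_k^\pm V)^j1,\qquad\pm{\rm Im}\,k\ge0,\quad|k|>k_0,$$
converge and are $O(|k|^{-1})$ in $B^*$. Each is the only solution in $L^2_{-s}$ of the equation $h^\pm=-E_k^\pm(V+Vh^\pm)$. In particular, $h^+(k)=h(k)$ for $k>k_0$.

We take $k_0$ so large that the amplitude vanishes for $k>k_0$. Then (2.2) shows that $h(k)$ lies in $B_0^*$ and also solves the equation for $h^-$. So $h^+=h^-$ for $k>k_0$, and by complex conjugation for $k<-k_0$.

By Morera's theorem, $h^+$ and $h^-$ form a single holomorphic function in $|k|>k_0$, which vanishes at infinity. By Cauchy's inequalities, its Laurent series converges in $B^*$. The limits
$$h_1=\lim_{k\to+\infty}ikh(k),\qquad h_2=\lim_{k\to+\infty}ik\,(ikh(k)-h_1)$$
belong to the closed subspace $B_0^*$. Finally, $(G-2ik\partial_z)(1+h^\pm)=0$. This gives the $H^2_{loc}$ regularity of the coefficients, and (5.1) follows by comparing powers of $k$. $\Box$

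**Lemma 5.2.** *We have $\int Vh_2\,dx=-\int|\nabla h_1|^2dx$.*

*Proof.* By (5.1),
$$h_1=c(y)+\frac12\int_{-\infty}^zV(y,z')dz'.$$
The integral tends uniformly to zero as $z\to-\infty$, so the condition $h_1\in B_0^*$ forces $c=0$. Thus $h_1$ is real and bounded. Integrating by parts and using (5.1), we obtain
$$\int\chi_RVh_2=-\int\chi_Rh_1Gh_1-2\int h_1h_2\,\partial_z\chi_R$$
$$=-\int\chi_R|\nabla h_1|^2+\frac12\int h_1^2\Delta\chi_R+\int\left(\frac23h_1^3-2h_1h_2\right)\partial_z\chi_R .$$
The last two integrals are bounded by $CR^{-1}\int_{|x|<2R}(h_1^2+|h_2|^2)$, which tends to zero. Since $Vh_2\in L^1$, the lemma follows on letting $R\to\infty$. $\Box$

It remains to show that (1.6) forces $\int Vh_2=0$. For large $k$, say $k>k_1$, put
$$a(k)=\int Vh(k)\,dx=\sum_{j\ge1}(ik)^{-j}\int Vh_j\,dx. \tag{5.4}$$
The spheres $\{k(\theta-e):\theta\in{\bf S}^{n-1}\}$, with the origin removed, foliate the half-space $\xi_n<0$. The point $\xi$ lies on the sphere with $k=k(\xi)=-|\xi|^2/(2\xi_n)$. The vanishing of the amplitude therefore implies
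$$\widehat V(\xi)=-\int e^{-ix\cdot\xi}\,V\,h(k(\xi))\,dx \tag{5.5}$$
for almost every $\xi$ with $k(\xi)>k_1$.

Consider the open set
$$\Omega=\left\{(\eta,\tau)\in{\bf R}^{n-1}\times{\bf R}:\ \tau<0,\ -|\eta|^2/(2\tau)>k_1\right\},$$
and take $\xi=(L^{-1/2}\eta,L^{-1}\tau)$. As $L\to\infty$ we have $\xi\to0$ and $k(\xi)\to-|\eta|^2/(2\tau)$, locally uniformly in $\Omega$. The map $k\mapsto Vh(k)$ is continuous into $L^1$. Hence (5.5) gives
$$\widehat V(L^{-1/2}\eta,L^{-1}\tau)\to-a\left(-\frac{|\eta|^2}{2\tau}\right)\quad\text{in }L^\infty_{loc}(\Omega). \tag{5.6}$$

On the other hand, for $\psi\in C_0^\infty(\Omega)$,
$$\left|\int\widehat V(L^{-1/2}\eta,L^{-1}\tau)\,\partial_\tau^2\psi\,d\eta\,d\tau\right|=L^{-2}\left|\int z^2V(x)\,\widehat\psi(L^{-1/2}y,L^{-1}z)\,dx\right|$$
$$\le C\sum_{j\ge0}2^{-j}\,(2^jL)^{-2}\int_{\rho<2^jL}z^2|V|\,dx .$$
By (1.6) this tends to zero. So the limit in (5.6) is an affine function of $\tau$, which means that $a(k)=c_0+c_1k^{-1}$ for $k>k_1$. Comparison with (5.4) gives $\int Vh_2=0$. By Lemma 5.2, $\nabla h_1=0$, and hence $V=2\partial_zh_1=0$. This proves Theorem 1.2. $\Box$

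## Appendix A

*Proof of Lemma 4.4.* Both $E$ and $\partial_zE$ are locally integrable. For $r\ge1$ the Bessel kernel has the form $\Gamma=r^{1-Q}e^{-r}\gamma(r)$, with $\gamma=O(1)$ and $\gamma'=O(r^{-1})$. Since $\partial_z\sigma=-\sigma/r$, the inequality (4.5) gives, for $r\ge1$,
$$E\le Cr^{1-Q}e^{-\sigma}\le C\rho^{1-Q},\qquad|\partial_zE|\le Cr^{-Q}(1+\sigma)e^{-\sigma}\le C\rho^{-Q}.$$
We also have
$$\rho(x+x')\le2\rho(x)\rho(x'),\qquad\rho(x+x')\le2\rho(x)+2\rho(x'). \tag{A.1}$$
The first inequality in (A.1) yields the bound for $E*e^{-\epsilon|x|}$. It also shows that the part of $\partial_zE$ in the unit ball contributes $O(\rho^{-p})$ to the other convolution.

It remains to estimate $\int\rho(x-x')^{-Q}\rho(x')^{-p}dx'$. Let $R=\rho(x)$, and recall that $\{\rho\le R\}$ has measure $O(R^Q)$. Where $\rho(x')\le R/4$, we have $\rho(x-x')\ge R/4$ by (A.1). This region contributes at most
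$$CR^{-Q}\int_{\rho\le R}\rho^{-p}\le CR^{-Q}+CR^{-p}\log(1+R).$$
Where $\rho(x')>R/4$, we have $R+\rho(x-x')\le14\rho(x')$. This region contributes at most
$$C\int\rho^{-Q}(R+\rho)^{-p}\le CR^{-p}\log(1+R).$$
Both contributions are $O(R^{-q})$. $\Box$
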